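\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cs}{2^\omega}
\newcommand{\fs}{2^{<\omega}}
\newcommand{\MLR}{\mathrm{MLR}}
\newcommand{\restrict}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{How can a random bias toss its own coin?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gambler betting on a coin of bias $\alpha$ is called Hippocratic if his stakes are computed without an oracle for $\alpha$. Kjos-Hanssen, Taveneaux and Thapen proved that every Martin-L\"of random $\alpha$ computes, in polynomial time, a sequence on which no such gambler succeeds. Their proof approximates the bias and controls the resulting errors. We give a short proof that has no error terms. Each bit is obtained by comparing $\alpha$ with a rational threshold, chosen so that the gambler is never paid more than he would be in an exactly fair computable game. The construction reads only linearly many bits of $\alpha$. We also give a brief proof of the companion theorem on stochasticity.
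\end{abstract}

\section{Introduction}

Algorithmic randomness calls a sequence random when it passes all effective tests of a given kind. For the fair-coin measure $\mu$ on $\cs$, the standard notion is that of Martin-L\"of.
\begin{quote}
A \emph{Martin-L\"of test} is a uniformly $\Sigma^0_1$ sequence of sets $U_k\subseteq\cs$ with $\mu(U_k)\le 2^{-k}$. The class $\MLR$ consists of the sequences that lie outside $\bigcap_k U_k$ for every such test.
\end{quote}
For the Bernoulli measure $\mu_p$ with a non-computable bias $p$, one must say whether a test may consult $p$. \emph{Classical} tests may, and \emph{Hippocratic} (or \emph{blind}) tests may not. Kjos-Hanssen \cite{K10} proved that the two kinds of Martin-L\"of test define the same $\mu_p$-random sequences. Bienvenu, G\'acs, Hoyrup, Rojas and Shen \cite{BGHRS} treated more general classes of measures, and Porter \cite{P19} examined blind conditions on initial segment complexity.

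Kjos-Hanssen, Taveneaux and Thapen \cite{KTT} showed that the two approaches come apart for computable randomness and for stochasticity. The first of these is their main theorem, and our purpose is to prove it more simply. We know of no earlier proof other than theirs.

\paragraph{Notation} The bits of a sequence $X$ are $X_1,X_2,\dots$, and $X\restrict n$ is its prefix of length $n$. We identify $X$ with the real $\sum_i 2^{-i}X_i$. The bitwise complement of a string $\sigma$ is $\overline\sigma$. The symbols $\Pr$ and $\E$ refer to a sequence $X$ distributed according to $\mu$. Background can be found in \cite{DH}.

\subsection{Hippocratic martingales}

We use the definitions of \cite{KTT}. A \emph{stake function} is a map $S:\fs\to[-1,1]\cap\Q$. After seeing the string $\eta$, the gambler risks the fraction $|S(\eta)|$ of his capital, on $1$ if $S(\eta)\ge0$ and on $0$ otherwise. If the stake is $s$ and the odds are those of a coin with bias $p\in(0,1)$, the outcomes $1$ and $0$ multiply his capital by
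\[
R(s,p,1)=1-|s|+\frac{|s|}{p}\,1_{\{s\ge0\}},\qquad
R(s,p,0)=1-|s|+\frac{|s|}{1-p}\,1_{\{s<0\}}.
\]
His capital along a sequence $Y$ is therefore
\[
\M^p(Y\restrict n)=\prod_{i<n}R\bigl(S(Y\restrict i),p,Y_{i+1}\bigr).
\]
The factors are non-negative and have two evident properties:
\begin{gather}
p\,R(s,p,1)+(1-p)\,R(s,p,0)=1,\label{fair}\\
R(s,p,1)\text{ is non-increasing and }R(s,p,0)\text{ is non-decreasing in }p.\label{mono}
\end{gather}
The sequence $Y$ is \emph{$\mu_p$-Hippocratic computably random} if $\M^p$ is bounded along $Y$ for every total computable $S$. It is \emph{$\mu_p$-Hippocratic partial computably random} if this holds for every partial computable $S$ defined on all prefixes of $Y$. The classical notions give the gambler the oracle $p$. No sequence computable from $p$ is random in the classical sense, because he can then stake everything on the correct bit in each round.

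To separate the notions it thus suffices to compute a Hippocratic random sequence $Q$ from the bias itself. The idea of \cite{KTT}, which we keep, is to let a bias $\alpha\in\MLR$ serve also as the supply of random bits. In \cite{KTT} each bit of $Q$ compares a fresh block of $\alpha$ with a truncation of $\alpha$. The simulated bias is then only close to $\alpha$, and four lemmas deal with the discrepancy. They provide continuity estimates for the capital, a bound on an infinite product, and an approximate Kolmogorov inequality proved by induction on prefix-free sets.

In Section~\ref{sec:cr} we arrange that the discrepancy always works against the gambler, so that its size is irrelevant. The bits read so far confine $\alpha$ to an interval. There is a point $c$ such that exactly a fraction $c$ of this interval lies to the right of $c$; for $[1/2,1]$ it is $2/3$. We output $1$ if $\alpha>c$ and $0$ if $\alpha<c$. This simulates a coin of bias exactly $c$. A winning bet on $1$ pays $1/\alpha<1/c$, and a winning bet on $0$ pays $1/(1-\alpha)<1/(1-c)$. Either way the gambler receives no more than the fair payoff.

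This choice of threshold is the new ingredient. Simulating a biased coin by reading fair bits until they first disagree with a binary expansion is a classical device; see Knuth and Yao \cite{KY}. The only result that the proof quotes is Ville's inequality \cite{Ville}.

\subsection{Hippocratic stochasticity}

Stochasticity asks that effectively selected subsequences have the right limiting frequency. It was shown in \cite{KTT} that every $\alpha\in\MLR\cap\Delta^0_2$ computes a sequence that is Kolmogorov--Loveland stochastic for $\mu_\alpha$ in the Hippocratic sense. For completeness we prove this in Section~\ref{sec:kl}. There we keep the construction of \cite{KTT} and only shorten its verification. The use of slowly converging biases goes back to van Lambalgen \cite{vL} and Shen \cite{Shen}.

\section{Computable randomness}\label{sec:cr}

The following is Theorem~1 of \cite{KTT}.

\begin{theorem}\label{main}
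Every $\alpha\in\MLR$ computes in polynomial time a $\mu_\alpha$-Hippocratic computably random sequence $Q$.
\end{theorem}

We prove the stronger form, also noted in \cite{KTT}, in which $Q$ is $\mu_\alpha$-Hippocratic partial computably random. In addition, $Q\restrict n$ will depend on only the first $3n+O(1)$ bits of $\alpha$.

\begin{proof}
We define $Q$ from an arbitrary oracle $X$. We then use one supermartingale to bound the gambler's capital at $X=\alpha$, and another to bound the running time. Both bounds come from the following standard lemma, whose proof is given after this one.

\begin{lemma}\label{ville}
Let $(Z_n)$ be a non-negative supermartingale on $(\cs,\mu)$. Suppose that some machine, given $n$ and the oracle $X$, either outputs the rational number $Z_n(X)$ or diverges, and that $Z_n(X)=0$ when it diverges. Then $\sup_n Z_n(\alpha)<\infty$ for every $\alpha\in\MLR$.
\end{lemma}

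\emph{The construction.} For a non-empty string $\sigma$, let
\[
c(\sigma)=\sigma\,\overline\sigma\,\sigma\,\overline\sigma\cdots,
\]
which is a rational number in $(0,1)$. Given $X$, put $\sigma_0=X\restrict1$ and
\begin{align*}
\sigma_{n+1}&=\text{the shortest prefix of $X$ that is not a prefix of }c(\sigma_n),\\
Q_{n+1}&=\text{the last bit of }\sigma_{n+1}.
\end{align*}
Each $\sigma_{n+1}$ properly extends $\sigma_n$. All these strings exist when $X$ is irrational, so they exist almost surely and for $X=\alpha$. The sequence of the theorem is the $Q$ obtained from $X=\alpha$.

Fix $n$ and write $c=c(\sigma_n)=c_1c_2\cdots$. Since $Q_{n+1}$ is the first bit of $X$ that differs from the corresponding bit of $c$,
\begin{equation}\label{side}
Q_{n+1}=1\ \Longrightarrow\ X\ge c,\qquad\quad Q_{n+1}=0\ \Longrightarrow\ X\le c .
\end{equation}
Let $\F_n$ be the $\sigma$-algebra generated by $\sigma_0,\dots,\sigma_n$. These strings are found without reading beyond $\sigma_n$, so given $\F_n$ the later bits of $X$ are independent and fair. Hence
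\begin{equation}\label{geom}
\Pr\bigl[\,|\sigma_{n+1}|=|\sigma_n|+j \bigm| \F_n\bigr]=2^{-j}\qquad(j\ge1).
\end{equation}
On this event $Q_{n+1}=1-c_{|\sigma_n|+j}=c_j$, by the form of $c$. Therefore
\begin{equation}\label{bias}
\Pr[\,Q_{n+1}=1\mid\F_n]=\sum_{j\ge1}2^{-j}c_j=c .
\end{equation}

\emph{The capital.} Let $S$ be a partial computable stake function. We pay its bets at the odds given by the thresholds, setting
\[
Z_n(X)=\prod_{i<n}R\bigl(S(Q\restrict i),\,c(\sigma_i),\,Q_{i+1}\bigr),
\]
with $Z_n(X)=0$ if any part of this is undefined. Whenever the next stake is defined, the next factor has conditional expectation $1$, by \eqref{fair} and \eqref{bias}. So $(Z_n)$ is a supermartingale to which Lemma~\ref{ville} applies, and $Z_n(\alpha)$ is bounded.

Now take $X=\alpha$, and suppose that $S$ is defined on all prefixes of $Q$. By \eqref{mono} and \eqref{side}, for every stake $s$ and every $i$,
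\[
R(s,\alpha,Q_{i+1})\le R(s,c(\sigma_i),Q_{i+1}).
\]
Multiplying these inequalities gives $\M^\alpha(Q\restrict n)\le Z_n(\alpha)$. Thus the gambler's capital is bounded.

\emph{The running time.} Since $\sum_{j\ge1}2^{-j}(4/3)^j=2$, equation \eqref{geom} shows that
\[
L_n=2^{-n}(4/3)^{|\sigma_n|}
\]
is a martingale (put $L_n=0$ on the null set where $\sigma_n$ is undefined). By Lemma~\ref{ville} it is bounded at $\alpha$. As $(4/3)^3>2$, this gives $|\sigma_n|\le 3n+O(1)$. To compute $Q\restrict n$ we read $\sigma_n$ from left to right, comparing each new bit with one bit of the current threshold. This takes polynomial time.
\end{proof}

It remains to supply the lemma, which is the usual passage from martingales to tests.

\begin{proof}[Proof of Lemma~\ref{ville}]
Ville's inequality states that a non-negative supermartingale satisfies $\Pr[\sup_n Z_n\ge a]\le \E Z_0/a$ for all $a>0$. Fix an integer $K>\E Z_0$ and let
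\[
U_k=\{X:\ Z_n(X)>2^kK\text{ for some }n\}.
\]
Then $\mu(U_k)\le2^{-k}$. The sets $U_k$ are uniformly $\Sigma^0_1$, because a halting computation reads only finitely many bits. So each $\alpha\in\MLR$ lies outside some $U_k$.
\end{proof}

\begin{remark}
The constant in $3n+O(1)$ depends on $\alpha$. To get one time bound for all oracles, output $0$ in place of $Q_n$ whenever $|\sigma_n|>n^2$. For $\alpha\in\MLR$ this alters finitely many bits. That does not affect Hippocratic randomness, since a gambler can sit out the affected rounds and store the altered prefix in his program.
\end{remark}

\begin{remark}
For total stake functions it is enough that $\alpha$ be computably random. Given a non-empty string $\rho$, run the construction along $\rho$ and let $\sigma_n$ be the last string found. Then $\rho$ is a prefix of $c(\sigma_n)$, and for $X$ extending $\rho$ the event $Q_{n+1}=0$ has the rational conditional probability $2^{|\rho|}(c(\sigma_n)-0.\rho)$. Hence
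\[
\rho\mapsto\E[Z_{n+1}\mid X\text{ extends }\rho]\qquad\text{and}\qquad
\rho\mapsto2^{-n}(4/3)^{|\rho|}
\]
are computable fair-coin martingales, with values $Z_n$ and $L_n$ at $\sigma_n$. Their boundedness along $\alpha$ replaces the two uses of Lemma~\ref{ville}.
\end{remark}

\section{Kolmogorov--Loveland stochasticity}\label{sec:kl}

We now allow bits to be examined in any order, and apply Lemma~\ref{ville} once more.

\subsection{Definitions}

\begin{definition}
A \emph{selection function} is a partial function that takes the string of bits read so far, names a position not yet read, and declares it either \emph{scanned} or \emph{selected}. The bit at that position is then read. A sequence $Y$ is \emph{$\mu_p$-Hippocratic KL stochastic} if, whenever a partial computable selection function selects infinitely many bits of $Y$, the frequency of $1$s among them, in order of selection, tends to $p$.
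\end{definition}

The classical notion gives the selection function the oracle $p$. For $0<p<1$ it fails for every $Y$ computable from $p$, since one can then select an infinite constant subsequence.

\subsection{Separating the two notions}

\begin{theorem}[\cite{KTT}]
Every $\alpha\in\MLR\cap\Delta^0_2$ computes a $\mu_\alpha$-Hippocratic KL stochastic sequence $Q$.
\end{theorem}

\begin{proof}
The Limit Lemma gives a computable sequence of rationals $b_i\to\alpha$, where $b_i\in[0,1]$ is a multiple of $2^{-i}$. Cut an oracle $X$ into consecutive blocks of lengths $1,2,3,\dots$. Let $Q_i(X)=1$ if block $i$, read as a binary fraction, is less than $b_i$, and let $Q_i(X)=0$ otherwise. Under $\mu$ these bits are independent, with $\Pr[Q_i(X)=1]=b_i$. Put $Q=Q(\alpha)$.

Suppose that a partial computable $f$ selects infinitely many bits of $Q$, and that their frequency of $1$s has upper limit greater than $\alpha$. (If the lower limit is less than $\alpha$, exchange the roles of $0$ and $1$.) Choose rationals $p$ and $r$ with $\alpha<p<r$ and with $r$ below that upper limit. Only finitely many $i$ have $b_i>p$, so we may assume that $f$ scans these positions instead of selecting them.

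Run $f$ on $Q(X)$. Starting from $1$, multiply by $r/p$ for each selected $1$ and by $(1-r)/(1-p)$ for each selected $0$. Let $Z_n(X)$ be the value after $n$ reads, or $0$ if $f$ diverges earlier. Given the previous reads, a newly selected position $i$ holds a $1$ with probability $b_i\le p$. The expected factor is then
\[
b_i\,\frac rp+(1-b_i)\,\frac{1-r}{1-p}\le1,
\]
because the left side increases with $b_i$ and equals $1$ at $b_i=p$. By Lemma~\ref{ville}, $Z_n(\alpha)$ is bounded.

However, for infinitely many $k$ the first $k$ bits selected from $Q$ include at least $rk$ ones. At the $k$th selection we then have $Z_n(\alpha)\ge\gamma^k$, where
\[
\gamma=\Bigl(\frac rp\Bigr)^{r}\Bigl(\frac{1-r}{1-p}\Bigr)^{1-r}.
\]
Here $\gamma>1$, since $\ln\gamma$ is the relative entropy of two distinct distributions. This is a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGHRS}
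L.~Bienvenu, P.~G\'acs, M.~Hoyrup, C.~Rojas and A.~Shen.
Algorithmic tests and randomness with respect to a class of measures.
\emph{Proc. Steklov Inst. Math.} 274, 2011. arXiv:1103.1529.

\bibitem{DH}
R.~Downey and D.~Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{K10}
B.~Kjos-Hanssen.
The probability distribution as a computational resource for randomness testing.
\emph{J. Log. Anal.} 2, 2010. arXiv:1408.2850.

\bibitem{KTT}
B.~Kjos-Hanssen, A.~Taveneaux and N.~Thapen.
How much randomness is needed for statistics?
\emph{Ann. Pure Appl. Logic} 165, 2014. arXiv:1408.2862.

\bibitem{KY}
D.~E. Knuth and A.~C. Yao.
The complexity of nonuniform random number generation.
In \emph{Algorithms and Complexity}, pages 357--428. Academic Press, 1976.

\bibitem{vL}
M.~van Lambalgen.
\emph{Random Sequences}. PhD thesis, University of Amsterdam, 1987.

\bibitem{P19}
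C.~P. Porter.
Effective aspects of Bernoulli randomness. arXiv:1903.09705, 2019.

\bibitem{Shen}
A.~Shen.
On relations between different algorithmic definitions of randomness.
\emph{Soviet Math. Dokl.} 38:316--319, 1989.

\bibitem{Ville}
J.~Ville.
\emph{\'Etude critique de la notion de collectif}. Gauthier-Villars, 1939.

\end{thebibliography}
\end{document}
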